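\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathsf H}
\newcommand{\VV}{\mathsf V}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\nh}[1]{|#1|_{\mathsf H}}
\newcommand{\jt}{\langle t\rangle}

\begin{document}

\title[Global solutions of the MHD boundary layer equations]{Global Sobolev solutions of the MHD boundary layer equations: a short proof and the sharp decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the two-dimensional MHD boundary layer equations have a unique global solution for small Sobolev perturbations of a tangential magnetic field, in the setting of a theorem of Li, Xu and Yang. We obtain their existence and uniqueness assertion and their top-order estimate in stronger form, with no zero-mean hypothesis. The remaining assertion of that theorem, decay at a rate close to $t^{-5/4}$, is false, as an explicit solution shows. The sharp rate is $t^{-3/4}$, and we prove that the claimed estimate holds once two self-similar Alfv\'en waves are subtracted. The proof rests on one estimate for the linearized system and on the fact that only waves travelling in opposite directions interact.
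\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

When the hydrodynamic and magnetic Reynolds numbers are large and comparable, a conducting fluid near a wall obeys the MHD boundary layer equations \cite{GP}. We study them in $\R^2_+=\{(x,y):x\in\R,\ y>0\}$, near the state of rest with magnetic field $(1,0)$. For the velocity $(u,v)$ and the magnetic field $(1+f,g)$, the problem is
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&(\partial_t+u\partial_x+v\partial_y-\partial_y^2)u=\big((1+f)\partial_x+g\partial_y\big)f,\\
&(\partial_t+u\partial_x+v\partial_y-\partial_y^2)f=\big((1+f)\partial_x+g\partial_y\big)u,\\
&\partial_xu+\partial_yv=\partial_xf+\partial_yg=0,\\
&(u,v,f,g)|_{y=0}=0,\quad \lim_{y\to+\infty}(u,f)=0,\quad (u,f)|_{t=0}=(u_{in},f_{in}).
\end{aligned}
\right.
\end{equation}
The equations are understood in distributions, and the boundary and initial values as traces.

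\medskip
\noindent\textbf{Notations.} Let $\jt=1+t$, $\mu_\lambda=\exp(\lambda y^2/4\jt)$, $\mu=\mu_1$ and $\mu_{in}=e^{y^2/4}$. For a weight $w$, set
\[
\norm{h}_{H^{m,k}_w}^2=\sum_{i\le m,\ j\le k}\int_{\R^2_+}(\partial_x^i\partial_y^jh)^2\,w\,dxdy .
\]
Decay will be measured by
\[
\mathcal E_\gamma(u,f)=\sup_{t\ge0}\jt^{\gamma}\norm{(u,f)}_{H^{8,0}_\mu}
+\Big(\int_0^\infty\jt^{2\gamma}\norm{\partial_y(u,f)}^2_{H^{8,0}_\mu}dt\Big)^{\frac12}
\]
and
\begin{multline*}
\mathcal D_{\delta,\lambda}(u,f)=\sup_{t\ge0}\sum_{k=0}^1\jt^{\frac{5-\delta}4+\frac k2}\norm{\partial_y^k(u,f)}_{H^{5,0}_{\mu_\lambda}}\\
+\Big(\sum_{k=0}^1\int_0^\infty\jt^{\frac{5-\delta}2+k}\norm{\partial_y^{k+1}(u,f)}^2_{H^{5,0}_{\mu_\lambda}}dt\Big)^{\frac12}.
\end{multline*}
The function $K(t,y)=y\,t^{-3/2}e^{-y^2/4t}$ solves the heat equation and vanishes at $y=0$.

\medskip
Li, Xu and Yang \cite[Theorem 1.1]{LXY} consider data with
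\begin{equation}\label{data}
(u_{in},f_{in})|_{y=0}=0,\qquad
\eps:=\norm{(u_{in},f_{in})}_{H^{8,0}_{\mu_{in}}}+\norm{(u_{in},f_{in})}_{H^{5,1}_{\mu_{in}}}\le\eps_0
\end{equation}
and
\begin{equation}\label{mean}
\int_0^\infty u_{in}\,dy=\int_0^\infty f_{in}\,dy=0\quad\text{for all }x.
\end{equation}
For $0<\delta\le\frac1{25}$, $0\le\lambda<1$ and small $\eps_0$, their theorem makes three assertions:
\begin{itemize}
\item[(A)] there is a unique solution in $L^\infty([0,\infty);H^{8,0}_\mu\cap H^{5,1}_{\mu_\lambda})$;
\item[(B)] it satisfies $\mathcal E_{(1-\delta)/4}(u,f)\le C\eps_0$;
\item[(C)] it satisfies $\mathcal D_{\delta,\lambda}(u,f)\le C\eps_0$.
\end{itemize}
We prove (A) and (B). \emph{We do not prove} (C) \emph{as stated, because it is false}; see Proposition \ref{counter}. Part (iii) of the following theorem is its corrected form.

\begin{theorem}\label{main}
Let $0<\delta\le1$. There are $\eps_0,C>0$, depending only on $\delta$, such that the following holds for all data satisfying \eqref{data}.
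\begin{itemize}
\item[(i)] System \eqref{mhd} has a solution in $L^\infty([0,\infty);H^{8,0}_\mu\cap H^{5,1}_\mu)$. It is the only solution in $L^\infty_{loc}([0,\infty);H^{8,0}_\mu\cap H^{5,1}_{\mu_0})$.
\item[(ii)] We have $\mathcal E_{(3-\delta)/4}(u,f)\le C\eps$ and
\[
\sup_{t\ge0}\jt^{\frac34+\frac k2}\norm{\partial_y^k(u,f)}_{H^{5,0}_\mu}\le C\eps,\qquad k=0,1.
\]
\item[(iii)] There are $M^\pm\in H^5(\R)$ with
\begin{equation}\label{moment}
\Big\Vert M^\pm-\frac1{2\sqrt\pi}\int_0^\infty y\,(u_{in}\pm f_{in})\,dy\Big\Vert_{H^5(\R)}\le C\eps^2
\end{equation}
such that the functions $u^\sharp,f^\sharp$ defined by
\[
u^\sharp\pm f^\sharp=u\pm f-M^\pm(x\pm t)\,K(1+t,y)
\]
satisfy $\mathcal D_{\delta,1}(u^\sharp,f^\sharp)\le C\eps$.
\end{itemize}
\end{theorem}

Since $1\le\mu_\lambda\le\mu$, parts (i) and (ii) contain (A) and (B) for every $\lambda$. Hypothesis \eqref{mean} is not needed.

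\begin{proposition}\label{counter}
There are arbitrarily small data satisfying \eqref{data} and \eqref{mean} whose solution has $\mathcal D_{\delta,\lambda}(u,f)=+\infty$ for all $0<\delta\le1$ and $0\le\lambda\le1$.
\end{proposition}

\begin{proof}
If $u=f$ and $v=g$, the quadratic terms in \eqref{mhd} cancel, and both equations become $(\partial_t-\partial_x-\partial_y^2)u=0$. So for any nonzero $A\in C_c^\infty(\R)$, as small as we wish,
\[
u=f=A(x+t)\,h(t,y),\qquad h(t,y)=K(t+1,y)-\tfrac12K(t+\tfrac14,y),
\]
is an exact solution. It lies in $L^\infty([0,\infty);H^{8,0}_\mu\cap H^{5,1}_\mu)$, so it is the solution of (A). We have
\begin{equation}\label{mass}
\int_0^\infty h\,dy=\frac2{\sqrt{1+t}}-\frac2{\sqrt{1+4t}},
\end{equation}
which gives \eqref{mean} at $t=0$. Since $\norm{K(t,\cdot)}_{L^2_y}=c\,t^{-3/4}$ with $c>0$, the triangle inequality gives $\liminf_{t\to\infty}t^{3/4}\norm{h}_{L^2_y}\ge c/2$. Thus $\jt^{(5-\delta)/4}\norm{u}_{L^2}\to+\infty$.
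\end{proof}

\begin{remark}
The argument of \cite{LXY} uses the vanishing of $\int_0^\infty u\,dy$ and $\int_0^\infty f\,dy$ at all times; see (2.8), Lemma 3.1 and Appendix B there. By \eqref{mass}, this property is not propagated. The failure of (C) is also typical. By (iii), $\jt^{3/4}\norm{(u,f)}_{H^{5,0}_{\mu_\lambda}}$ tends to a positive multiple of $\norm{(M^+,M^-)}_{H^5}$, so (C) holds if and only if $M^+=M^-=0$. By \eqref{moment}, it fails for all sufficiently small nonzero multiples of any datum whose first moments in $y$ do not vanish identically.
\end{remark}

\begin{remark}
Compared with \cite{LXY}, the proof needs no linearly-good unknowns and no family of time-dependent weights. A single linear estimate controls every tangential derivative and also gives uniqueness. We include the construction of the solution and the uniqueness proof, which \cite{LXY} leaves to a standard procedure.
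\end{remark}

Let us place the result among earlier ones. Without a magnetic field, \eqref{mhd} is the Prandtl equation, in which $v$ costs one tangential derivative. This causes ill-posedness in Sobolev spaces near non-monotone shear flows \cite{GD}. For monotone flows, a cancellation restores local well-posedness \cite{AWXY,MW}. A non-vanishing tangential magnetic field can replace monotonicity. This was shown by G\'erard-Varet and Prestipino \cite{GP} for a linearized problem, and by Liu, Xie and Yang \cite{LiuXY} for the nonlinear problem with a perfectly conducting wall. See \cite{LX} for the case without viscosity and \cite{CRWZ} for a lower bound on the lifespan of small Sobolev solutions.

For small analytic data, long-time results based on linearly-good unknowns are due to Ignatova and Vicol \cite{IV} and Paicu and Zhang \cite{PZ} for the Prandtl equation; see \cite{LZ,LiXie} for MHD layers. The work closest to ours is \cite{LXY}, from which we keep the function spaces and the plan of treating top and lower derivatives separately. Our source of time decay is different. It is the separation of Alfv\'en waves, used by Bardos, Sulem and Sulem \cite{BSS} for ideal MHD and extended to the viscous equations in \cite{CL,HXY,WZ}.

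Section \ref{sec:apriori} rescales the system and states the \emph{a priori} estimate. Section \ref{sec:lemmas} contains two lemmas on the heat operator, and Section \ref{sec:G} treats the linearized system. Section \ref{sec:int} estimates the interaction of the two waves and completes the proofs. Appendix \ref{app} derives the equation of the good unknown.

\section{\emph{A priori} estimate}\label{sec:apriori}

Throughout, $\kappa=\delta/4$ and $\beta=\frac12-\kappa$, and constants $C$ depend only on $\delta$. Subscripts $s,x,Y$ on functions denote derivatives.

\subsection{Els\"asser and self-similar variables}

Set
\[
s=\log\jt,\qquad Y=y/\jt^{1/2},\qquad (u\pm f)(t,x,y)=e^{-s}Z^\pm(s,x,Y),
\]
and write $Z=(Z^+,Z^-)$. The sum and the difference of the two evolution equations in \eqref{mhd} give the case $\nu=0$ of
\begin{equation}\label{Z}
\LL^\pm Z^\pm+\N(Z^\mp,Z^\pm)=0,\qquad Z^\pm|_{Y=0}=0,
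\end{equation}
where
\begin{gather*}
\LL^\pm=\partial_s+\A-1\mp e^s\partial_x-\nu e^{-s}\partial_x^2,\qquad
\A=-\partial_Y^2-\tfrac Y2\partial_Y,\\
\N(h,k)=hk_x-\Big(\int_0^Yh_x\,dY'\Big)k_Y .
\end{gather*}
The artificial viscosity $\nu\in[0,1]$ serves only to construct solutions, as in \cite{MW,LiuXY}.

We use the usual framework for self-similar variables \cite{EK}:
\[
\HH=L^2(\R_+,e^{Y^2/4}dY),\qquad \VV=\{h\in\HH:\ h_Y\in\HH,\ h(0)=0\}.
\]
The operator $\A$ is self-adjoint in $\HH$, with form $\nh{h_Y}^2$ on $\VV$. The odd Hermite functions $\partial_Y^{2j-1}e^{-Y^2/4}$, $j\ge1$, form an orthogonal basis of eigenfunctions, with eigenvalues $j$. The first is a multiple of $\phi=Ye^{-Y^2/4}$, and $\nh\phi^2=2\sqrt\pi$.

Let $\norm\cdot_m$ be the norm of $H^m_x\HH=H^m(\R;\HH)$, and $\norm\cdot=\norm\cdot_0$. Then
\begin{equation}\label{convert}
\norm{\partial_y^k(u\pm f)}_{H^{m,0}_\mu}=\jt^{-\frac34-\frac k2}\norm{\partial_Y^kZ^\pm}_m,\qquad dt=e^sds .
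\end{equation}
On a time interval $[0,S]$, with $\nabla=(\sqrt\nu\,e^{-s/2}\partial_x,\partial_Y)$, put
\[
\norm h_{S,m}=\Big(\int_0^S\norm h_m^2\,ds\Big)^{\frac12},\qquad
\norm h_X=\sup_{[0,S]}e^{-\kappa s}\norm h+\norm{e^{-\kappa s}\nabla h}_{S,0}.
\]
We call $h$ \emph{regular} if $h\in H^1(0,S;H^3_x\HH)\cap L^2(0,S;H^3_xD(\A))$. Such a function is continuous with values in $H^3_x\VV$.

We will use the standard solvability theory for $(\partial_s+\A-1)h=n$ \cite{LM}, with $x$ as a parameter. If $h(0)\in\HH$ and $n\in L^2(0,S;\VV')$, there is a unique solution in $L^2(0,S;\VV)$. If $h(0)\in\VV$ and $n\in L^2(0,S;\HH)$, it belongs to $H^1(0,S;\HH)\cap L^2(0,S;D(\A))$.

\subsection{Methodology and statement of the \emph{a priori} estimate}

The lowest eigenvalue of $\A-1$ is zero. We therefore expect $Z$ to stay bounded but not to decay, and we need a reason for the quadratic term to be integrable in $s$.

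The proof has two halves. First, if $Z$ is small in a low norm, the magnetic cancellation shows that its tangential derivatives grow at most like $e^{\kappa s}$. Second, $Z^+$ and $Z^-$ travel in opposite directions, and $\N$ only couples one with the other. Integration in $(t,x)$ then gains a factor $e^{-s/2}$. This outweighs $e^{\kappa s}$ and keeps the low norm small.

\begin{theorem}[A priori estimate]\label{apriori}
Let $\eps>0$ be small enough, depending only on $\delta$, and let $0\le\nu\le\eps$. Let $Z$ solve \eqref{Z} on $[0,S]$, with $\partial_x^mZ$ regular for every $m$ and $\norm{Z(0)}_8+\norm{Z_Y(0)}_5\le\eps$. Then
\begin{equation}\label{bound}
\sum_{m\le8}\norm{\partial_x^mZ}_X+\sup_{[0,S]}\norm{Z_Y}_5+\norm{e^{-s}Z_{YY}}_{S,5}\le C\eps .
\end{equation}
Moreover, $n^\pm:=\nu e^{-s}Z^\pm_{xx}-\N(Z^\mp,Z^\pm)$ satisfies
\begin{equation}\label{nbound}
\norm{e^{\beta s}n}_{S,5}\le C\eps^2 .
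\end{equation}
\end{theorem}

\subsection{Weighted inequalities}

The Cauchy--Schwarz inequality and $\A\ge1$ give
\begin{equation}\label{ineq1}
\norm h_{L^1_Y}\le C\nh h,\qquad\text{and}\qquad
\nh h\le\nh{h_Y},\quad\norm h_{L^\infty_Y}\le C\nh{h_Y}\quad(h\in\VV).
\end{equation}
If $k,k_Y\in\HH$, an integration by parts gives
\begin{equation}\label{ibp}
\nh{k_Y+\tfrac Y2k}^2=\nh{k_Y}^2-\tfrac12\nh k^2 .
\end{equation}
By duality, $\partial_Y$ therefore maps $\HH$ into $\VV'$. Taking $k=h_Y$, first for finite sums of eigenfunctions, we also get
\begin{equation}\label{ineq2}
\nh{\A h}\le\nh{h_{YY}}\le2\nh{\A h},\qquad
\nh{h_Y}+\norm{h_Y}_{L^\infty_Y}\le C\nh{h_{YY}}\quad(h\in D(\A)).
\end{equation}
Finally, \eqref{ineq1} shows that at each $x$, for $h$ and $k$ vanishing at $Y=0$,
\begin{equation}\label{prod}
\nh{\N(h,k)}\le C\big(\nh{h_Y}\nh{k_x}+\nh{h_x}\nh{k_Y}\big).
\end{equation}
We use \eqref{ineq1}, \eqref{ineq2} and the embedding $H^1(\R)\subset L^\infty(\R)$ without further mention.

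\section{Preliminary lemmas}\label{sec:lemmas}

The first lemma will be applied at a fixed value of $x$.

\begin{lemma}\label{ode}
Let $0<S\le\infty$, and let $h(s,Y)$ solve $(\partial_s+\A-1)h=n$ with $h(0)\in\VV$ and $j:=\norm{e^{\beta s}n}_{L^2(0,S;\HH)}<\infty$. Then $\alpha(s)=\frac1{2\sqrt\pi}\int_0^\infty Yh\,dY$ has a limit $M$ as $s\to S$, and $|M-\alpha(0)|\le Cj$. The function $h^\sharp=h-M\phi$ satisfies
\begin{equation}\label{ode1}
\sup_se^{\beta s}\nh{h^\sharp_Y}+\norm{e^{\beta s}h^\sharp_{YY}}_{L^2(0,S;\HH)}\le C\big(\nh{h_Y(0)}+j\big).
\end{equation}
In particular,
\begin{equation}\label{ode2}
\sup_s\nh{h_Y}+\norm{e^{-s}h_{YY}}_{L^2(0,S;\HH)}\le C\big(\nh{h_Y(0)}+j\big).
\end{equation}
\end{lemma}

\begin{proof}
The decomposition $h=\alpha\phi+k$ is orthogonal in $\HH$. Since $\A\phi=\phi$, we have $|\alpha'|\le C\nh n$. So $M$ exists, and
\[
e^{\beta s}|M-\alpha(s)|\le C\int_s^Se^{-\beta(s'-s)}\,e^{\beta s'}\nh{n(s')}\,ds'.
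\]
By Young's inequality, the right side has norm at most $Cj$ in both $L^\infty(0,S)$ and $L^2(0,S)$.

On the orthogonal complement of $\phi$ we have $\A\ge2$, so $\nh{k_Y}^2\le\frac12\nh{\A k}^2$. Pairing the equation with $e^{2\beta s}\A k$ and using $\beta\le\frac12$, we find
\[
\frac12\frac d{ds}\big(e^{2\beta s}\nh{k_Y}^2\big)+\frac14e^{2\beta s}\nh{\A k}^2\le e^{2\beta s}\nh n\nh{\A k}.
\]
Integration in $s$ bounds $k$ as in \eqref{ode1}. As $h^\sharp=k+(\alpha-M)\phi$, this proves \eqref{ode1}. Then \eqref{ode2} follows from $|M|\le C(\nh{h_Y(0)}+j)$.
\end{proof}

The second lemma is the energy estimate, together with a bound for the flux through the wall. The latter comes from Kato's inequality \cite{Kato} for $\norm h_{L^2_x}$.

\begin{lemma}\label{flux}
Let $h\in C([0,S];L^2_x\HH)\cap L^2(0,S;H^2_x\VV)$ solve
\[
\LL^\pm h+ch_x+\tfrac12c_xh=r,
\]
where $c(s,x,Y)$ and $c_x$ are bounded and $\norm{r(s)}\le r_1(s)+r_2(s)$ with $r_1,r_2\ge0$. Put $\rho(s,Y)=\norm{h(s,\cdot,Y)}_{L^2_x}$. Then
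\begin{multline*}
\norm h_X+\int_0^Se^{-s}\liminf_{\ell\to0}\frac{\rho(s,\ell)}\ell\,ds\\
\le C\big(\norm{h(0)}+\norm{e^{-\kappa s}r_1}_{L^1(0,S)}+\norm{e^{-\kappa s}r_2}_{L^2(0,S)}\big).
\end{multline*}
\end{lemma}

\begin{proof}
For each $(s,Y)$, the operator $(c\mp e^s)\partial_x+\frac12c_x$ is skew-symmetric in $L^2_x$, so it drops out of both computations below. The chain rule in $s$ is justified by mollifying in $s$.

\emph{Step 1 (Energy).} Pair the equation with $e^{-2\kappa s}h$ in $L^2_x\HH$. Since $\norm h\le\norm{\nabla h}$,
\[
\frac12\frac d{ds}\big(e^{-2\kappa s}\norm h^2\big)+\kappa e^{-2\kappa s}\norm{\nabla h}^2\le e^{-2\kappa s}(r_1+r_2)\norm h .
\]
Both the $L^\infty$ and the $L^2$ norm of $e^{-\kappa s}\norm h$ are at most $\norm h_X$. Integrating gives the bound for $\norm h_X$.

\emph{Step 2 (Flux).} Let $\rho_\theta=(\rho^2+\theta^2)^{1/2}$ and $\chi=\min(Y/\ell,1)$. Multiply the equation by $\chi h/\rho_\theta$ and integrate in $dxdY$, with no weight. Since $|\partial_Y\rho_\theta|\le\norm{h_Y}_{L^2_x}$, the term $-h_{YY}$ contributes
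\[
\int_0^\infty\Big(\chi'\,\partial_Y\rho_\theta+\chi\,\frac{\norm{h_Y}^2_{L^2_x}-(\partial_Y\rho_\theta)^2}{\rho_\theta}\Big)dY\ge\frac{\rho_\theta(s,\ell)-\theta}\ell .
\]
The term $-\frac Y2h_Y$ contributes $\frac12\int(Y\chi)'(\rho_\theta-\theta)\,dY\ge0$, and the contribution of $-\nu e^{-s}h_{xx}$ is also nonnegative. Letting $\theta\to0$, we obtain
\[
\Big(\frac d{ds}-1\Big)\int_0^\infty\chi\rho\,dY+\frac{\rho(s,\ell)}\ell\le\int_0^\infty\norm r_{L^2_x}dY\le C\norm r
\]
in distributions. Multiplying by $e^{-s}$ and integrating,
\[
\int_0^Se^{-s}\frac{\rho(s,\ell)}\ell\,ds\le C\norm{h(0)}+C\int_0^Se^{-s}(r_1+r_2)\,ds .
\]
Since $\kappa<1$, Fatou's lemma finishes the proof.
\end{proof}

\section{Estimate on the auxiliary functions $G^\pm$}\label{sec:G}

Both the tangential derivatives of a solution and the difference of two solutions satisfy the linearized system
\begin{equation}\label{lin}
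\LL^\pm\dot Z^\pm+\N(Z^\mp,\dot Z^\pm)+\N(\dot Z^\mp,Z^\pm)=R^\pm .
\end{equation}
The dot marks the unknown and is not a time derivative. We show that \eqref{lin} loses no derivative.

\begin{proposition}\label{linear}
There is $\eta>0$, depending only on $\delta$, with the following property. Let $Z$ be a regular solution of \eqref{Z} on $[0,S]$ with
\begin{equation}\label{small}
\sup_{[0,S]}\norm{Z_Y}_2+\norm{e^{-s}Z_{YY}}_{S,2}\le\eta .
\end{equation}
Then every regular solution $\dot Z$ of \eqref{lin} satisfies
\[
\norm{\dot Z}_X\le C\big(\norm{\dot Z(0)}+\norm{e^{-\kappa s}R}_{S,0}\big).
\]
\end{proposition}

\begin{proof}
Set
\[
F=\tfrac12(Z^+-Z^-),\qquad\Phi=\int_0^YF\,dY',\qquad W^\pm=-\int_0^YZ^\pm_x\,dY',
\]
and define $\dot F,\dot\Phi,\dot W^\pm$ from $\dot Z$ in the same way. The rescaled tangential magnetic field is $B=e^s+F$, and $B\ge e^s/2$ for small $\eta$. We use the good unknown of \cite{GP,LiuXY,LX,LXY}, written in Alinhac's form \cite{Al}:
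\[
G^\pm=\dot Z^\pm-\xi Z^\pm_Y,\qquad\xi=\dot\Phi/B .
\]
Since $Z$ and $\dot Z$ are regular, $G^\pm$ lies in the class of Lemma \ref{flux}. With $a^\pm=Z_Y^\pm/B$, Appendix \ref{app} shows that
\begin{equation}\label{G}
\begin{aligned}
(\LL^\pm+Z^\mp\partial_x+W^\mp\partial_Y)G^\pm
&=R^\pm-\frac{a^\pm}2\int_0^Y(R^+-R^-)\,dY'+a^\pm\dot F_Y|_{Y=0}\\
&\quad-(Z^\pm_x-a^\pm\Phi_x)G^\mp+2\nabla\xi\cdot(\nabla Z^\pm_Y-a^\pm\nabla F).
\end{aligned}
\end{equation}
The term $\dot W^\mp Z_Y^\pm$ of \eqref{lin}, which loses a derivative, has disappeared. The trace $\dot F_Y|_{Y=0}$ is due to the Dirichlet condition on $f$, and it is the reason for the flux bound in Lemma \ref{flux}.

\emph{Step 1 (Coefficients).} Let
\[
\omega(s)=e^{-s}\norm{Z_{YY}}_2,\qquad d(s)=\norm{\nabla\dot Z}+\omega\norm{\dot Z},\qquad\tau(s)=\norm{\dot Z_Y|_{Y=0}}_{L^2_x}.
\]
Then $\norm\omega_{L^2}\le\eta$ and $\norm{e^{-\kappa s}d}_{L^2}\le C\norm{\dot Z}_X$. Also $\tau\le C\norm{\dot Z_{YY}}$ is integrable on $[0,S]$. From \eqref{small},
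\begin{equation}\label{coef}
\begin{gathered}
\norm{(Z,Z_x,W,\Phi_x)}_{L^\infty}+\norm{(Z_x,Z_Y,e^sa)}_{L^\infty_x\HH}\le C\eta,\\
\norm{\nabla Z_Y}_{L^\infty_x\HH}+\norm{\nabla F}_{L^\infty}\le Ce^s\omega .
\end{gathered}
\end{equation}
Since $B\nabla\xi=\nabla\dot\Phi-\xi\nabla F$, it follows that
\begin{equation}\label{xi}
\norm\xi_{L^2_xL^\infty_Y}\le Ce^{-s}\norm{\dot Z},\qquad\norm{\nabla\xi}_{L^2_xL^\infty_Y}\le Ce^{-s}d .
\end{equation}
Products will be estimated by $\norm{hk}\le\norm h_{L^\infty_x\HH}\norm k_{L^2_xL^\infty_Y}$.

\emph{Step 2 (Comparison of $G$ and $\dot Z$).} By \eqref{coef} and \eqref{xi},
\[
\norm{G-\dot Z}\le C\eta\norm{\dot Z},\qquad\norm{\nabla(G-\dot Z)}\le C(\eta d+\omega\norm{\dot Z}).
\]
Hence
\begin{equation}\label{equiv}
\norm{G-\dot Z}_X\le C\eta\norm{\dot Z}_X,\qquad\norm G\le\norm{\nabla G}\le Cd .
\end{equation}
For almost every $s$, the function $\dot Z$ is $C^1$ in $Y$ with values in $L^2_x$, and $Z_Y$ is bounded. Thus $\norm{\xi Z_Y}_{L^2_x}=O(Y^2)$ as $Y\to0$, and
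\[
\lim_{\ell\to0}\ell^{-1}\norm{G^\pm(s,\cdot,\ell)}_{L^2_x}=\norm{\dot Z^\pm_Y|_{Y=0}}_{L^2_x}.
\]

\emph{Step 3 (Conclusion).} Apply Lemma \ref{flux} to $G^\pm$ with $c=Z^\mp$. The source $r$ is the right side of \eqref{G} plus $\frac12Z_x^\mp G^\pm-W^\mp G^\pm_Y$. By \eqref{coef}--\eqref{equiv}, its terms are bounded in $\norm\cdot$ as follows:
\begin{itemize}
\item the two terms containing $R$, by $C\norm R$;
\item the three terms containing $G$, by $C\eta d$;
\item the trace term, by $C\eta e^{-s}\tau$;
\item the term containing $\nabla\xi$, by $C\omega d$.
\end{itemize}
Take $r_1=C(\omega d+\eta e^{-s}\tau)$ and $r_2=C(\norm R+\eta d)$, and sum over the two signs. With \eqref{equiv}, we get
\begin{multline*}
\norm{\dot Z}_X+\int_0^Se^{-s}\tau\,ds\le C\big(\norm{\dot Z(0)}+\norm{e^{-\kappa s}R}_{S,0}\big)\\
+C\eta\Big(\norm{\dot Z}_X+\int_0^Se^{-s}\tau\,ds\Big).
\end{multline*}
The last term is finite, and it is absorbed when $\eta$ is small.
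\end{proof}

\section{Estimate on the interaction of the two waves}\label{sec:int}

We follow each wave by setting $\zeta^\pm(s,x,Y)=Z^\pm(s,x\mp t,Y)$, where $t=e^s-1$. Then \eqref{Z} becomes
\begin{equation}\label{zeta}
(\partial_s+\A-1)\zeta^\pm=n^\pm(s,x\mp t,Y),
\end{equation}
in which $x$ is a parameter.

\begin{proof}[Proof of Theorem \ref{apriori}]
The function $J(S)=\norm{e^{\beta s}n}_{S,5}$ is continuous in $S$ and vanishes at $S=0$. It therefore suffices to show that $J(S)\le\eps$ implies \eqref{bound} and $J(S)\le C\eps^2$. Assume $J(S)\le\eps$, and define
\[
p^\pm(x)=\sum_{j\le5}\sup_{[0,S]}\nh{\partial_x^j\zeta^\pm_Y(s,x)},\qquad
q^\pm(x)=\sum_{j\le6}\sup_{[0,S]}e^{-\kappa s}\nh{\partial_x^j\zeta^\pm(s,x)}.
\]

\emph{Step 1 (Lower derivatives).} Apply \eqref{ode2} to $\partial_x^j\zeta^\pm(\cdot,x)$ for $j\le5$, square, and integrate in $x$. This gives
\begin{equation}\label{low}
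\norm p_{L^2(\R)}+\sup_{[0,S]}\norm{Z_Y}_5+\norm{e^{-s}Z_{YY}}_{S,5}\le C\eps .
\end{equation}
In particular, \eqref{small} holds.

\emph{Step 2 (Top derivatives).} For $m\le8$, the function $\dot Z=\partial_x^mZ$ solves \eqref{lin}. The source is $R^\pm=\N(Z^\mp,Z^\pm)$ if $m=0$, and otherwise
\[
R^\pm=-\sum_{0<j<m}\binom mj\N(\partial_x^jZ^\mp,\partial_x^{m-j}Z^\pm).
\]
By \eqref{prod}, $\nh R$ is bounded by a sum of products $\nh{\partial_x^iZ_Y}\nh{\partial_x^lZ_Y}$ with $i\le l\le8$ and $i+l\le9$. Then $i\le4$, so \eqref{low} bounds the first factor in $L^\infty_x$. Hence $\norm R\le C\eps\norm{Z_Y}_8$. Proposition \ref{linear} yields
\[
\sum_{m\le8}\norm{\partial_x^mZ}_X\le C\eps+C\eps\sum_{m\le8}\norm{\partial_x^mZ}_X,
\]
and \eqref{bound} follows.

The same product estimate gives $\norm n_6\le C\norm{Z_Y}_8$. Since $\A\ge1$, equation \eqref{zeta} shows that at each $x$,
\[
\partial_s\big(e^{-2\kappa s}\nh{\partial_x^j\zeta^\pm}^2\big)\le2e^{-2\kappa s}\nh{\partial_x^jn^\pm(s,x\mp t)}\nh{\partial_x^j\zeta^\pm}.
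\]
Integrating in $s$ and then in $x$, we obtain
\begin{equation}\label{q}
\norm q^2_{L^2(\R)}\le C\eps^2+C\int_0^Se^{-2\kappa s}\norm n_6\norm Z_6\,ds\le C\eps^2 .
\end{equation}

\emph{Step 3 (Interaction).} By Leibniz' rule and \eqref{prod}, for $j\le5$,
\[
\nh{\partial_x^j\N(Z^\mp,Z^\pm)(s,x)}\le Ce^{\kappa s}\big[p^+(x+t)\,q^-(x-t)+q^+(x+t)\,p^-(x-t)\big].
\]
We have $e^{2(\beta+\kappa)s}ds=dt$, and for any two functions $p,q\in L^2(\R)$,
\[
\iint_{\R^2}p(x+t)^2\,q(x-t)^2\,dxdt=\tfrac12\norm p^2_{L^2}\norm q^2_{L^2}.
\]
So \eqref{low} and \eqref{q} give $\norm{e^{\beta s}\N(Z^\mp,Z^\pm)}_{S,5}\le C\eps^2$. Since $\beta-1\le-\kappa$, the viscous part of $n$ contributes at most $\nu\norm{e^{-\kappa s}Z_Y}_{S,8}\le C\eps^2$. Thus $J(S)\le C\eps^2$.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{main}]
If $\eps=0$ we take the zero solution, and only Step 3 is needed.

\emph{Step 1 (Existence).} Let $0<\nu\le\eps$, and mollify the data in $x$ at scale $\nu$. This does not increase their norms. Let $E_m$ be the space of functions vanishing at $Y=0$ with norm $\norm{h_x}_m+\norm{h_Y}_m$. The mollified data belong to every $E_m$.

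The propagator of $\LL^\pm$ from time $s'$ to time $s$ is the product of $e^{-(s-s')(\A-1)}$ with a heat flow and a translation in $x$. On bounded time intervals it is bounded on $E_m$, and it maps $H^m_x\HH$ into $E_m$ with norm $O((s-s')^{-1/2})$, the constant depending on $\nu$. By \eqref{prod} and the Gagliardo--Nirenberg inequality in $x$,
\[
\norm{\N(h,k)}_m\le C_m\big(\norm h_{E_1}\norm k_{E_m}+\norm h_{E_m}\norm k_{E_1}\big),\qquad m\ge1.
\]
The contraction principle, applied to Duhamel's formula, gives a local solution $Z^\nu$ of \eqref{Z}. By Gronwall's lemma with kernel $(s-s')^{-1/2}$, it persists and is continuous in every $E_m$ as long as its $E_1$ norm is bounded. Then $(\partial_s+\A-1)Z^\nu$ is continuous in every $H^m_x\HH$, so all $x$-derivatives of $Z^\nu$ are regular. Theorem \ref{apriori} applies, with $2\eps$ in place of $\eps$, and bounds the $E_1$ norm on bounded intervals. Hence $Z^\nu$ is global and satisfies \eqref{bound} and \eqref{nbound} for all $S$.

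These bounds and the equation show that, for each $S$, the family $Z^\nu$ is bounded in $H^1(0,S;H^5_x\HH)\cap L^2(0,S;H^5_xD(\A))$. Along a sequence $\nu\to0$ it converges weakly in these spaces to a regular function $Z$ with the prescribed data. By Rellich's theorem, $Z^\nu$ and $Z^\nu_x$ converge strongly in $L^2$ on bounded subsets of $[0,\infty)\times\R^2_+$. Hence so does $\int_0^YZ_x^\nu\,dY'$, and we can pass to the limit in $\N$. Thus $Z$ solves \eqref{Z} with $\nu=0$. By weak lower semicontinuity, it satisfies \eqref{bound} and \eqref{nbound} with $S=\infty$. Through \eqref{convert}, estimate \eqref{bound} gives the existence part of (i) and all of (ii).

\emph{Step 2 (Asymptotics).} Apply Lemma \ref{ode} with $S=\infty$ to $\partial_x^j\zeta^\pm(\cdot,x)$ for $j\le5$, square, and integrate in $x$. By \eqref{nbound}, the functions $\frac1{2\sqrt\pi}\int_0^\infty Y\zeta^\pm dY$ converge in $H^5(\R)$ to limits $M^\pm$ obeying \eqref{moment}. Moreover, $\zeta^\sharp=(\zeta^+-M^+\phi,\ \zeta^--M^-\phi)$ satisfies
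\[
\sup_{s\ge0}e^{\beta s}\norm{\zeta^\sharp_Y}_5+\norm{e^{\beta s}\zeta^\sharp_{YY}}_{\infty,5}\le C\eps .
\]
Now $e^{-s}\phi(Y)=K(1+t,y)$ and $\frac34+\beta=\frac{5-\delta}4$. By \eqref{convert}, this proves (iii).

\emph{Step 3 (Uniqueness).} Let $\tilde Z$ come from another solution in the larger class of (i), and fix $S<\infty$. We first check that $\tilde Z$ is regular. It is bounded in $H^8_x\HH$ and in $H^5_xL^\infty_Y$. With $\tilde W^\pm=-\int_0^Y\tilde Z_x^\pm\,dY'$, it follows from \eqref{ibp} that
\[
\N(\tilde Z^\mp,\tilde Z^\pm)=\partial_x(\tilde Z^+\tilde Z^-)+\partial_Y(\tilde W^\mp\tilde Z^\pm)\in L^\infty(0,S;H^4_x\VV').
\]
So \eqref{zeta}, with this source and the given data, has a solution in $L^2(0,S;H^4_x\VV)$. This solution is $\tilde Z^\pm(s,x\mp t,Y)$, because in the variables $(t,y)$ the difference solves the Dirichlet heat equation with zero data in the unweighted energy class. By \eqref{prod}, the source then lies in $L^2(0,S;H^4_x\HH)$, and hence $\tilde Z$ is regular.

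The difference $\dot Z=\tilde Z-Z$ solves \eqref{lin} with $\dot Z(0)=0$ and $R^\pm=-\N(\dot Z^\mp,\dot Z^\pm)$. By \eqref{prod}, $\norm R\le C\norm{\dot Z}_2\norm{\dot Z_Y}$. Since $Z$ satisfies \eqref{small}, Proposition \ref{linear} gives, for every $S$,
\[
\norm{\dot Z}_X\le C\Big(\sup_{[0,S]}\norm{\dot Z}_2\Big)\norm{\dot Z}_X .
\]
Thus for every $S$, the supremum is either zero or at least $1/C$. It is continuous in $S$ and vanishes at $S=0$. Hence $\dot Z=0$.
\end{proof}

\appendix
\section{Equation for $G^\pm$}\label{app}

We derive \eqref{G}. Let $\Theta=e^sY+\Phi$ be the rescaled magnetic stream function, so that $\Theta_Y=B$ and $\Theta_x=\Phi_x$. Put
\[
\PP^\pm=\LL^\pm+1+Z^\mp\partial_x+W^\mp\partial_Y .
\]
Then \eqref{Z} reads $(\PP^\pm-1)Z^\pm=0$, and
\[
\PP^\pm(hk)=h\,\PP^\pm k+k\,\PP^\pm h-2\nabla h\cdot\nabla k .
\]

\emph{The stream function.} Let $Z$ be any pair vanishing at $Y=0$, not necessarily a solution. Set $U=\frac12(Z^++Z^-)$ and $V=\frac12(W^++W^-)$. For both signs,
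\[
(Z^\mp\mp e^s)\Theta_x+W^\mp\Theta_Y=U\Phi_x+VB .
\]
The $Y$-derivative of the right side is $UF_x+VF_Y-BU_x+\Phi_xU_Y$. This is exactly the sum of the terms in $\frac12(\PP^+Z^+-\PP^-Z^-)$ that come from $(Z^\mp\mp e^s)\partial_x+W^\mp\partial_Y$. Also,
\[
\int_0^Y(\A-1)F\,dY'=(\A-\tfrac12)\Phi+F_Y|_{Y=0},\qquad(\partial_s+\A-\tfrac12)(e^sY)=0 .
\]
Therefore
\begin{equation}\label{stream}
(\PP^\pm-\tfrac12)\Theta+F_Y|_{Y=0}=\frac12\int_0^Y\big[(\PP^+-1)Z^+-(\PP^--1)Z^-\big]dY'.
\end{equation}
This identity holds for all pairs, so we may also linearize it in the direction $\dot Z$.

\emph{The cancellation.} Now let $Z$ solve \eqref{Z} and let $\dot Z$ solve \eqref{lin}. Fix a sign and write $\PP=\PP^\pm$. Consider the two choices
\[
(h,\dot h,\gamma,\varrho)=(Z^\pm,\dot Z^\pm,1,R^\pm)\qquad\text{and}\qquad(h,\dot h,\gamma,\varrho)=(\Theta,\dot\Phi,\tfrac12,R_0),
\]
where $R_0=\frac12\int_0^Y(R^+-R^-)\,dY'-\dot F_Y|_{Y=0}$. In both cases $(\PP-\gamma)h$ is independent of $Y$, by \eqref{Z} and \eqref{stream}. Differentiating in $Y$, and using \eqref{lin} or the linearization of \eqref{stream}, we get
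\begin{align*}
(\PP-\gamma)h_Y&=-Z_Y^\mp h_x+(\tfrac12-W^\mp_Y)h_Y,\\
(\PP-\gamma)\dot h&=\varrho-\dot Z^\mp h_x-\dot W^\mp h_Y .
\end{align*}
The product rule then gives
\begin{equation}\label{common}
(\PP-\gamma)(\dot h-\xi h_Y)=\varrho-G^\mp h_x+2\nabla\xi\cdot\nabla h_Y-\Xi\,h_Y,
\end{equation}
where $\Xi=\dot W^\mp+\PP\xi+(\frac12-W_Y^\mp)\xi$ is the same for both choices. For regular functions this computation is valid in distributions. Indeed, $\partial_sh_Y$ and $\partial_Y^2h_Y$ are locally in $L^2_sH^{-1}_Y$, and they are multiplied only by $\xi$, which is locally in $L^\infty_sH^1_Y$.

For $h=\Theta$, the left side of \eqref{common} vanishes, since $\dot\Phi=\xi B$. Multiply this identity by $a^\pm=Z_Y^\pm/\Theta_Y$ and subtract it from the one for $h=Z^\pm$. The terms containing $\Xi$ cancel, and what remains is \eqref{G}.

\end{document}
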